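\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mm}{\mathsf m}
\newcommand{\one}{\mathbf 1}

\title{The sharp Kolmogorov--Rogozin inequality in normed spaces\\ and the problems of Leader--Radcliffe and Jones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a random vector $X$ in a normed space let $\QQ(X)$ be the supremum of $\pr(X\in A)$ over open sets $A$ of diameter at most $2$. Ju\v skevi\v cius found the optimal bound for $\QQ(X_1+\cdots+X_n)$ when the $X_i$ are independent, real and satisfy $\QQ(X_i)\le\alpha$. We show that the same bound, with no error term, holds in every separable normed space once $n\ge n_0(\alpha)$. The threshold does not depend on the space. Unequal concentrations and unions of several sets are also covered. This proves the vector-valued conjecture of Leader and Radcliffe (1994) for all large $n$ and answers a question of Jones (1978) positively for all large $n$. We also show that for $n=3$ the answer to Jones's question is negative.
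\end{abstract}

\section{Introduction}

Let $E$ be a separable real normed space. Call a set \textbf{small} if it is open and has diameter at most $2$, and call two points \textbf{far} if their distance is at least $2$. No small set contains two far points. The concentration of a random vector $X$ is
$$\QQ(X)=\sup\{\pr(X\in A): A\text{ small}\}.$$
Let $S_n=X_1+\cdots+X_n$ have independent summands. For $E=\R$ the Kolmogorov--Rogozin inequality \cite{Rog} says that
\begin{equation}\label{KR}
\QQ(S_n)\le C\Big(\sum_{i=1}^n(1-\QQ(X_i))\Big)^{-1/2}
\end{equation}
with an absolute constant $C$.

To state its sharp form, let $\nu^k$ be uniform on $\{-k+1,-k+3,\ldots,k-1\}$. For $\alpha=\frac{\tau}{k}+\frac{1-\tau}{k+1}$ with $\tau\in[0,1]$, let $T(\alpha)$ have law $\tau\nu^k+(1-\tau)\nu^{k+1}$. With independent summands, put
$$F_\ell(\alpha_1,\ldots,\alpha_n)=\pr\big(T_1(\alpha_1)+\cdots+T_n(\alpha_n)\in(-\ell,\ell]\big).$$

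\begin{theorem}[Ju\v skevi\v cius \cite{J}]\label{line}
If $E=\R$ and $\QQ(X_i)\le\alpha_i$, then $\pr(S_n\in(x-\ell,x+\ell])\le F_\ell(\alpha_1,\ldots,\alpha_n)$ for all $x\in\R$ and $\ell\in\mathbb N$.
\end{theorem}

For vectors the classical exact result concerns two-point distributions.

\begin{theorem}[Kleitman \cite{Kl}]\label{kleit}
If each $X_i$ is uniform on two far points of $E$, then $S_n$ lies in a given union of $\ell$ small sets with probability at most $F_\ell(\frac12,\ldots,\frac12)$.
\end{theorem}

Leader and Radcliffe \cite[Conjecture 13]{LR} conjectured that for $\ell=1$ it is enough to assume $\QQ(X_i)\le\frac12$. Jones \cite{Jo} had asked whether $\QQ(S_n)\le F_1(\frac1k,\ldots,\frac1k)$ when each $X_i$ is uniform on $k$ pairwise far points of a Banach space.

The closest earlier work is that of Ju\v skevi\v cius and Kurauskas \cite{JK}. For $\QQ(X_i)\le\alpha$ in a fixed finite-dimensional space they proved $\QQ(S_n)\le(1+o(1))F_1(\alpha,\ldots,\alpha)$, with an error depending on the dimension and the norm. They obtained the exact bound for distributions lying close to one line, and showed that it can fail for $n=2$ and $\alpha=\frac38$. The different problem of concentration at a point was solved asymptotically by Kurauskas \cite{Ku}.

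Our main result removes both the error factor and the dependence on the space.

\begin{theorem}\label{main}
For every $a\in(0,1)$ and $\ell\in\mathbb N$ there are $n_0$ and $c>0$ with the following property. Let $n\ge n_0$, and let $X_1,\ldots,X_n$ be independent random vectors in any separable normed space, with $\QQ(X_i)\le\alpha_i\in[a,1]$. Suppose that
\begin{enumerate}
\item[(i)] at least $an$ of the $\alpha_i$ are at most $\frac12$, or
\item[(ii)] all $\alpha_i$ are at least $\frac12$, and at least $an$ of them are at most $1-a$.
\end{enumerate}
Then for all small sets $A_1,\ldots,A_\ell$,
\begin{equation}\label{goal}
\pr(S_n\in A_1\cup\cdots\cup A_\ell)\le F_\ell(\alpha_1,\ldots,\alpha_n).
\end{equation}
If instead of (i) or (ii) we assume only that at least $an$ of the $\alpha_i$ are at most $1-a$, then \eqref{goal} holds with $e^{-cn}$ added to the right side.
\end{theorem}

Equality in \eqref{goal} is attained by $X_i=T_i(\alpha_i)u$, where $u$ is any unit vector. For equal concentrations one of (i) and (ii) always applies.

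\begin{corollary}\label{cor}
Let $\alpha\in(0,1)$ and $n\ge n_0(\alpha)$. In every separable normed space, if $\QQ(X_i)\le\alpha$ for all $i$, then $\QQ(S_n)\le F_1(\alpha,\ldots,\alpha)$. In particular, the Leader--Radcliffe bound $\binom{n}{\lfloor n/2\rfloor}2^{-n}$ for $\alpha=\frac12$ holds for all $n$ above an absolute constant.
\end{corollary}

One would like to drop the condition on $n$, at least when $1/\alpha$ is an integer. This possibility was left open in \cite{JK}. It fails even in the setting of Jones.

\begin{theorem}\label{counter}
For every prime $k\ge5$ there are a norm on $\R^{3k}$ and independent $X_1,X_2,X_3$, each uniform on $k$ pairwise far points, such that
$$\QQ(X_1+X_2+X_3)\ge\frac{k^2-k+1}{k^3}>\frac{3k^2+1}{4k^3}=F_1\Big(\frac1k,\frac1k,\frac1k\Big).$$
\end{theorem}

\textbf{Remark.} We do not compute $n_0$, and we do not decide the Leader--Radcliffe conjecture for the finitely many remaining values of $n$.

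Section 2 describes the plan, which is carried out in Sections 3--7. Section 8 contains the proof of Theorem \ref{counter} and an open problem.

\section{Plan of the proof of the main theorem}

On the line, a distribution of concentration $\alpha$ splits optimally into uniform distributions on sets of pairwise far points \cite{LR,J}. This already fails in the plane \cite{JK}. We use sequences in which only \emph{consecutive} points are far, and proceed as follows.
\begin{enumerate}
\item We prove an exact LYM type inequality for subsets of a grid whose neighbouring sections are separated by almost monotone linear functions.
\item We maximize the violation of \eqref{goal} over a larger class of distributions, charging a penalty for leaving the original class. In a maximizer, fixing a few summands hardly changes the probability.
\item We deduce that the norming functionals of all far pairs nearly agree up to scalar factors. This orients the far pairs, and the Gallai--Milgram theorem splits each distribution into directed walks.
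\item We apply the first step to each product of walks, and finish with Theorem \ref{line}.
\end{enumerate}
The routine passage to finite supports is in the Appendix.

Decreasing $a$, we assume that $a=1/m$ for an integer $m\ge3$. Put
$$K=m^2,\qquad \delta=a^2/10,\qquad v(k)=\Var(\nu^k)=(k^2-1)/3.$$
Positive constants $c,C,\gamma$ and implied constants depend only on $a$ and $\ell$, unless indicated otherwise. We argue along sequences of instances with $n\to\infty$. All $o(\cdot)$ terms are uniform in the points, edges and coordinates involved, and \textbf{whp} means with probability $1-o(1)$.

\section{Local limit estimates}

\begin{lemma}\label{llt}
Consider a sum of $r$ independent integer random variables, each bounded by $C$ and having two consecutive atoms of mass at least $c$. Let $p$ be its mass function and $\sigma^2\asymp r$ its variance. As $r\to\infty$, for $t$ within $O(1)$ of the mean,
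$$p(t)\sim\frac1{\sqrt{2\pi}\,\sigma},\qquad p(t+1)-p(t)=o(\sigma^{-2}),\qquad p(t+1)-2p(t)+p(t-1)\sim-\frac1{\sqrt{2\pi}\,\sigma^3}.$$
In particular, the second difference of $\log p$ at $t$ is $-(1+o(1))\sigma^{-2}$.
\end{lemma}

\begin{proof}
The characteristic function satisfies $|\varphi(u)|\le e^{-c'ru^2}$ on $[-\pi,\pi]$. We have $p(t)=\frac1{2\pi}\int_{-\pi}^\pi\varphi(u)e^{-itu}du$, and the two differences insert the factors $e^{-iu}-1$ and $2\cos u-2$. Substitute $u=y/\sigma$, then use the central limit theorem and dominated convergence.
\end{proof}

A \textbf{mixture} will mean a variable with law $\nu^k$ for a random length $k<2K$.

\begin{lemma}\label{expand}
Let $S'$ be a sum of at most $n$ independent mixtures, with $\Var S'\ge cn$. There are $p_0\asymp n^{-1/2}$ and $\kappa\asymp n^{-3/2}$, depending only on the law of $S'$, such that for any sum $Y$ of $O(1)$ further independent mixtures,
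$$\frac1\ell\,\pr\big(S'+Y\in(-\ell,\ell]\big)=p_0-\kappa\big(v(\ell)+\Var Y+\pr(S'+Y\equiv\ell \bmod 2)+o(1)\big).$$
\end{lemma}

\begin{proof}
Condition on all lengths. By Hoeffding's inequality, the conditional variance of $S'$ is $(1+o(1))\Var S'$ outside an event of probability $o(n^{-2})$. The variable $S'$ is now symmetric and lives on one parity class. By Lemma \ref{llt}, its mass at a bounded $t$ in that class is $p'-\kappa(t^2+o(1))$. Here $\kappa=(2\pi)^{-1/2}(\Var S')^{-3/2}$, and $p'\asymp n^{-1/2}$ depends only on the lengths in $S'$.

Take $t=u-Y$, where $u$ runs over the $\ell$ integers in $(-\ell,\ell]$ with the parity of $S'+Y$. The average of $u^2$ is $v(\ell)+1$ if $u\equiv\ell$, and $v(\ell)$ otherwise. Since $Y$ is conditionally symmetric, averaging gives the formula.
\end{proof}

The function $F_\ell$ is affine in each variable between consecutive reciprocals of integers, and $\Var T(\alpha)\ge1-\alpha$. Hence, on the set of $\beta\in[a,1]^n$ with $\sum(1-\beta_j)\ge cn$, Lemma \ref{expand} gives
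\begin{equation}\label{F}
F_\ell\asymp n^{-1/2},\qquad F_\ell=\ell F_1+O(n^{-3/2}),\qquad |F_\ell(\beta)-F_\ell(\beta')|\le Cn^{-3/2}\|\beta-\beta'\|_1.
\end{equation}

\section{A LYM type inequality for sets with separated sections}

Let $L=\prod_{i=1}^n\{0,\ldots,k_i-1\}$, where $2\le k_i<2K$, with the product order. The level of $x$ is $|x|=\sum x_i$, and the top level is $N$. Let $w_t$ be the size of level $t$. The sequence $(w_t)$ is symmetric and log-concave. Write $w_{\max}$ for its largest term and $w_*$ for its $\ell$-th largest term. By Lemma \ref{llt}, $w_*\sim w_{\max}\asymp|L|/\sqrt n$.

We need a random chain whose steps are evenly spread. The construction below is Harper's product flow \cite{Ha}, averaged over the orders of the coordinates. Evenly spread flows on grids were obtained from Harper's method by Falgas-Ravry, R\"aty and Tomon \cite{FRT}. We prove the two-sided estimate that we use.

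\begin{lemma}\label{chain}
There is a Markov chain $z_0<z_1<\cdots<z_N$ in $L$, with $z_t$ uniform on level $t$, such that at levels in $[N/3+1,2N/3-1]$ every possible step, upwards or downwards, has probability $\asymp1/n$.
\end{lemma}

\begin{proof}
Fix an order of the coordinates. Let $\xi$ be the first coordinate, let $\pr_t$ be the uniform law on level $t$, and let $W$ be the sequence of level sizes of the other coordinates. Put
$$\phi_j=\pr_t(\xi\ge j)-\pr_{t-1}(\xi\ge j).$$
By log-concavity, both $\xi$ and the sum of the other coordinates increase stochastically with $t$. This says that $0\le\phi_j\le\pr_t(\xi=j)$. To step down from a point with $\xi=j$, lower $\xi$ with probability $\phi_j/\pr_t(\xi=j)$, and otherwise apply the same rule to the grid of the remaining coordinates. Since $\pr_t(\xi=j)-\phi_j+\phi_{j+1}=\pr_{t-1}(\xi=j)$, induction shows that this rule takes $\pr_t$ to $\pr_{t-1}$.

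Suppose that the rule is being applied to the last $r$ coordinates, where $r$ is large. Call them \emph{balanced} if their level $t$ is between $\frac14$ and $\frac34$ of its maximum. In that case, for $s=t+O(1)$, a bounded exponential tilt of $W$ has mean $s$. Lemma \ref{llt} gives $W(s+1)\asymp W(s)$, and shows that the second difference of $\log W$ at $s$ is $\asymp-1/r$. So $\pr_t(\xi=j)\asymp1$, and the increments in $j$ of $\log(\pr_t(\xi=j)/\pr_{t-1}(\xi=j))$ are $\asymp1/r$. For $j\ge1$ it follows that
$$\phi_j=\sum_{u\ge j>u'}\big(\pr_t(\xi=u)\pr_{t-1}(\xi=u')-\pr_t(\xi=u')\pr_{t-1}(\xi=u)\big)\asymp\frac1r.$$

Now choose the order uniformly at random, afresh at each step. Fix $x$ with $|x|\in[N/3,2N/3]$ and $i$ with $x_i>0$. Condition on $i$ being $r$-th from the end. By Hoeffding's inequality for sampling without replacement, the following two statements hold outside an event of probability $Ce^{-cr}$:
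\begin{itemize}
\item all final segments of length at least $r$ are balanced;
\item each block $(2^qr,2^{q+1}r]\subset[1,n]$ of positions, counted from the end, contains a proportion at least $c$ of nonzero coordinates.
\end{itemize}
The rule then reaches $i$ with probability at most $C(r/n)^c$, and with probability at least $c$ if $r\ge n/2$. So the probability of lowering $i$ is at least $c/n$ and at most $\frac Cn\sum_{r\le n}((r/n)^c/r+e^{-cr})=O(1/n)$. The upward probabilities differ from these by the factors $w_{t-1}/w_t\asymp1$.
\end{proof}

An \textbf{edge} is a coordinate $i$ together with a pair of consecutive values $u\to u+1$ of that coordinate. There are $\asymp n$ edges. Suppose that for each edge $e$ we have a real function $g_e$ on the edges of the other coordinates, such that
\begin{equation}\label{G1}
|g_e|\le C,\qquad g_e\ge\gamma\ \text{ on all but $o(n)$ edges}.
\end{equation}
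For $x\in L$ let $g_e(x)$ be the sum of $g_e$ over the edges of the other coordinates that lie below $x$. Call $A\subset L$ \textbf{separated} if
\begin{equation}\label{G2}
g_e(y)<g_e(x)\quad\text{whenever $x,y\in A$ and $e$ is an edge $x_i\to y_i$}.
\end{equation}
A separated set need not be an antichain: the $g_e$ need not be monotone, and \eqref{G2} says nothing about jumps of length two or more.

\begin{theorem}\label{lym}
Put $\lambda(x)=\min(1,w_*/w_{|x|})$. For large $n$, every separated set $A$ satisfies $\sum_{x\in A}\lambda(x)\le w_*$. Consequently, a union of $\ell$ separated sets has at most as many points as the $\ell$ largest levels together.
\end{theorem}

\begin{proof}
The second claim follows from the first, because the union has at most
$$\ell w_*+\sum_{x\in L}(1-\lambda(x))=\ell w_*+\sum_t(w_t-w_*)_+$$
points. Suppose that the first claim fails for a sequence of sets $A$. Then $|A|>w_*$.

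\emph{Step 1: the chain meets $A$ once.} Let $A^\circ$ consist of the points of $A$ with level within $n^{2/3}$ of $N/2$. By Hoeffding's inequality, $|A\setminus A^\circ|=o(w_{\max})$.

Fix an edge $e$ and a point with level $N/2+O(n^{2/3})$. Run the chain from this point for $3n^{2/3}$ steps, upwards or downwards. Then whp
\begin{quote}
$(*)$ the coordinate of $e$ does not move, and for each $r$ the sum of $g_e$ over the first $r$ edges traversed is nonnegative, even with any one term deleted.
\end{quote}
The first part fails with probability $O(n^{-1/3})$. For the second, each edge traversed has $g_e<\gamma$ with conditional probability at most $q=o(1)$. Put $\varepsilon=\gamma/(2\gamma+C)$. The probability that for some $r$ more than $\varepsilon r$ of the first $r$ edges are of this kind is at most $\sum_{r\ge1}2^rq^{\varepsilon r}=o(1)$. Otherwise each of the sums either has no such term, or has $r\ge1/\varepsilon$ and is at least $\gamma(1-2\varepsilon)r-C\varepsilon r=0$.

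Let $z_s^*=z_{s-1}+z_{s+1}-z_s$ be the point obtained by swapping the two steps at $z_s$. Condition on $z_t=x\in A^\circ$. Apply $(*)$ to the edge leaving $x$ and the steps after it, and to the edge entering $x$ and the steps before it. By \eqref{G2}, whp
\begin{equation}\label{once}
z_s\notin A^\circ\ \text{ for }s\ne t,\qquad z_s^*\notin A^\circ\ \text{ for }|s-t|\ge2.
\end{equation}
It follows that $\sum_{x\in A^\circ}1/w_{|x|}\le1+o(1)$. Thus every separated set has at most $(1+o(1))w_{\max}$ points.

Call a separated set \textbf{full} if its size is $(1+o(1))w_{\max}$. Our set $A$ is full. For a full set, the estimates just proved show that the chain whp meets $A^\circ$ exactly once. They also show that, up to $o(1)$ in total variation, the meeting point and the chain can be generated by choosing $x\in A$ uniformly and running the chain through $x$.

Fixing boundedly many coordinates gives a separated section of $A$ in a smaller grid, and changes $w_{\max}/|L|$ by a factor $1+o(1)$. All these sections obey the upper bound, so all of them are full.

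\emph{Step 2: exchanges.} An \textbf{exchange} raises one coordinate by $1$ and lowers another by $1$. We claim that only $o(n^2|A|)$ exchanges lead from $A$ to $L\setminus A$.

Let $\Omega$ be the set of chains that meet $A^\circ$ at some $z_t$, satisfy \eqref{once}, and have $z_t^*\notin A$. Replacing $z_t$ by $z_t^*$ gives a chain that misses $A^\circ$. By Lemma \ref{chain} its probability is comparable to that of the original. If two chains of $\Omega$ have the same image, then their meeting times differ by at most $1$, by the second part of \eqref{once}. So the map is at most two-to-one, and $\pr(\Omega)=o(1)$. Hence $z_t^*\in A$ whp for the chain through a uniform point $z_t\in A$. Each exchange at a point of $A^\circ$ is realized as $z_t\mapsto z_t^*$ with probability $\asymp n^{-2}$, and the claim follows.

Therefore, for a suitable $\varepsilon_n\to0$, all but $o(n)$ edges $e$ have the following property: at most $\varepsilon_nn|A|$ of the exchanges that go up along $e$ lead out of $A$. Call a coordinate \textbf{good} if all its edges have this property, and \textbf{bad} otherwise. There are $o(n)$ bad coordinates.

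\emph{Step 3: monotonicity.} Let $e=(u\to u+1)$ be an edge of a good coordinate. Let $e'=(u'\to u'+1)$ be \emph{any} edge of another coordinate. We show that $g_e(e')>0$.

Let $A_{00},A_{10},A_{01}$ be the sections of $A$ at $(u,u')$, $(u+1,u')$ and $(u,u'+1)$, and run the chain in the grid of the other $n-2$ coordinates. Whp it meets $A_{00}^\circ$ at some $z_t$ and $A_{01}^\circ$ at some $z_s$. By goodness, whp $z_{t-1}\in A_{10}$. By \eqref{G2} we have $g_{e'}(z_s)<g_{e'}(z_t)$, so $(*)$ gives $s<t$ whp. Applying \eqref{G2} to $e$, and then $(*)$ downwards from $z_{t-1}$, we obtain whp
$$g_e(e')>g_e(z_{t-1})-g_e(z_s)\ge0.$$
Thus $g_e>0$ on all edges. Together with \eqref{G2}, this shows:
\begin{equation}\label{weak}
\text{there are no $x\le y$ in $A$ with $y_i=x_i+1$ for a good $i$.}
\end{equation}

\emph{Step 4: all of $A$ lies near the middle.} Let $e$ be an edge of a good coordinate and fix an integer $M$. Consider tuples of edges $e_1,\ldots,e_M,d_0,\ldots,d_M$ in distinct further coordinates. By fullness of sections, at least $c_M|A|$ points of $A$ sit at the lower ends of $e,e_1,\ldots,e_M$ and at the upper ends of $d_0,\ldots,d_M$. To such a point apply in turn the exchanges $(e,d_0),(e_1,d_1),\ldots,(e_M,d_M)$.

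By goodness for the first exchange and by Step 2 for the others, only $o(n^{2M+1}|A|)$ pairs of a tuple and a point ever leave $A$. So \eqref{G2} shows that all but $o(n^{2M+1})$ tuples satisfy
$$g_e(e_1)+\cdots+g_e(e_M)<g_e(d_0)+\cdots+g_e(d_M).$$
If $\varepsilon n$ edges had $g_e\ge b+\varepsilon$ and $\varepsilon n$ edges had $g_e\le b$, this would give $M\varepsilon<b\le C$, which is false for large $M$. Hence, with $\gamma_e\ge\gamma$ a median value of $g_e$, we have $g_e(x)=\gamma_e|x|+o(n)$ for all $x\in L$.

Let $y\in A$. If $y_i>0$ for some good $i$, compare $y$ by \eqref{G2} with a point $x\in A$ that has $x_i=y_i-1$ and level $N/2+o(n)$. Such a point exists by fullness, and we get $|y|\le N/2+o(n)$. If there is no such $i$, this bound is trivial. The lower bound is symmetric, so
\begin{equation}\label{middle}
|y|=N/2+o(n)\quad\text{for all }y\in A.
\end{equation}

\emph{Step 5: the exact count.} Let $U$ be the up-set generated by $A$, and write $\one_T$ for the indicator vector of a set $T$ of coordinates. For $h\in U$ put $J(h)=\{i:h-\one_i\in U\}$. Let $p(h)$ be the probability that the chain through $h$ arrives at $h$ from a point of $U$. Near the middle, $p(h)\le C|J(h)|/n$. The chain enters $U$ only once, so
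\begin{equation}\label{enter}
\sum_{h\in U}\lambda(h)(1-p(h))\le w_*\sum_{h\in U}\frac{1-p(h)}{w_{|h|}}\le w_*.
\end{equation}

To each pair $(y,i)$ with $y\in A$ and $i\in J(y)$ we assign a point $h\in U$.
\begin{itemize}
\item If $i$ is good, take a maximal set $T\ni i$ of good coordinates with $h=y-\one_T\in U$.
\item If $i$ is bad, take a maximal, possibly empty, set $T$ of good coordinates with $h=y-\one_i-\one_T\in U$.
\end{itemize}
Then $h\notin A$. This follows from \eqref{weak} if $T\neq\emptyset$, and from \eqref{G2} otherwise.

Choose $x\in A$ with $x\le h$. By \eqref{weak}, $x_j\le y_j-2$ for all $j\in T$, so $T\subset J(h)$. By maximality, $T$ is exactly the set of good coordinates in $J(h)$. Hence $h$ determines $T$, and $(h,i)$ determines $y$. Also $|T|\le|y|-|x|=o(n)$ by \eqref{middle}. So $h$ is near the middle, has $|J(h)|=o(n)$, and is assigned to only $o(n)$ pairs.

Let $H\subset U\setminus A$ be the set of assigned points. Since $\frac12\le\lambda\le1$, for large $n$ we have
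$$\sum_{y\in A}\lambda(y)p(y)\le\frac Cn\sum_{y\in A}|J(y)|\le o(1)|H|\le\sum_{h\in H}\lambda(h)(1-p(h)).$$
With \eqref{enter} this gives $\sum_{y\in A}\lambda(y)\le w_*$, a contradiction.
\end{proof}

\section{Walks and the extremal system}

Fix a finite set $V\subset E$. For an ordered far pair $e=(x,x')$ in $V$, let $\bar e$ be its reverse. Where convenient we identify $e$ with the vector $x'-x$. As in Kleitman's proof, choose linear functionals $f_e$ of norm one with $f_e(e)=\|e\|$ and $f_{\bar e}=-f_e$. If $A$ is small, then
\begin{equation}\label{sep}
u\in A\ \text{ and }\ u'+e\in A\quad\Longrightarrow\quad f_e(u')<f_e(u).
\end{equation}

A \textbf{walk} of length $k$, where $1\le k<2K$, is a sequence of $k$ points of $V$ in which consecutive points are far. Repetitions are allowed. Its \textbf{steps} are the ordered pairs of consecutive points. It is \textbf{long} if $k\ge K$. Its weight $\omega$ is $0$ if it is long and $1/k$ otherwise. A distribution on walks induces a law on $V$: choose a walk, and then a uniform position in it.

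\begin{lemma}\label{GM}
Let $\mu$ be a law on $V$, and orient the far pairs in its support arbitrarily. Then $\mu$ is induced by a distribution on directed walks with $\E\omega\le\QQ(\mu)$.
\end{lemma}

\begin{proof}
By compactness we may assume that all masses are multiples of $1/r$. Replace each point $x$ by $r\mu(x)$ nonadjacent copies. The resulting digraph has independence number $r\QQ(\mu)$. The Gallai--Milgram theorem \cite{GM} says that the vertices of a digraph with independence number $s$ can be partitioned into at most $s$ directed paths. Cut the paths with at least $2K$ vertices into long walks, and give each resulting walk of length $k$ probability $k/r$.
\end{proof}

Let $\Gamma$ be a set of unordered far pairs. A $\Gamma$-\textbf{matching} in $\mu$ is a measure $\rho\le\mu$ of the form $\sum_{\{y,y'\}\in\Gamma}t_{yy'}(\delta_y+\delta_{y'})$ with $t_{yy'}\ge0$. Let $\mm(\mu,\Gamma)$ be the largest mass of such a measure. It is subadditive in $\Gamma$. Scaling down the $t_{yy'}$ shows that it is $1$-Lipschitz in $\mu$ for the $\ell_1$ norm.

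To \textbf{expose} $\rho$ is to sample from $\mu$ in two stages. First choose either a pair $\{y,y'\}$, with probability $2t_{yy'}$, or a single point according to $\mu-\rho$. If a pair was chosen, pick one of its points by a fair coin.

Given laws $\mu_1,\ldots,\mu_n$, put
$$\mm(\Gamma)=\sum_j\mm(\mu_j,\Gamma),\qquad D(e,e')=\mm\big(\{d: f_e(d)f_{e'}(d)\le0\}\big).$$
By subadditivity, $D(e,e'')\le D(e,e')+D(e',e'')$.

Now fix small sets $A_1,\ldots,A_\ell$ and numbers $\alpha_j\in[a,1]$, at least $an$ of which are at most $1-a$. Let $I_j$ be the smallest closed interval that contains $\alpha_j$ and has endpoints in $\{\frac1m,\frac1{m-1},\ldots,\frac12,1-a,1\}$. It may be a single point. A \textbf{system} gives each coordinate $j$ a number $\beta_j\in I_j$, a law $\mu_j$ on $V$ and a number $q_j$, in one of two ways.
\begin{itemize}
\item In a \textbf{free} coordinate, $\mu_j$ is arbitrary and $q_j=\QQ(\mu_j)$.
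\item In a \textbf{tiled} coordinate, $\beta_j$ is an endpoint of $I_j$, the law $\mu_j$ is induced by a specified distribution on walks, and $q_j=\E\omega$. This distribution either consists of one walk, or consists of two walks with weights $\omega>\beta_j>\omega'$ and has $q_j=\beta_j$.
\end{itemize}
The probabilities of the walks come from a finite set depending only on $a$. So every atom of a tiled coordinate has mass at least $c$.

Let $Z$ be the maximum of $(D(e,e')-\delta n)_+$ over steps $e,e'$ of a common walk of a tiled coordinate, and let $Z=0$ if there are no such steps. The \textbf{cost} of the system is
$$R=\sum_j(q_j-\beta_j)_++Z.$$
The system is \textbf{admissible} if $R\le\delta n$. From now on the $X_j\sim\mu_j$ are independent and $S=\sum X_j$.

\begin{proposition}\label{prop}
There is $\Lambda=\Lambda(a,\ell)$ such that, for $n$ large in terms of $a$ and $\ell$, every admissible system satisfies
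$$\Phi:=\pr(S\in A_1\cup\cdots\cup A_\ell)-F_\ell(\beta)-\Lambda n^{-3/2}R\le e^{-cn}.$$
Under (i) or (ii) it satisfies $\Phi\le0$.
\end{proposition}

The proof runs to the end of Section 7. In an admissible system, $\sum(1-\max(q_j,\beta_j))\ge a^2n/2$. Each $\mu_j$ has a matching of mass at least $(1-q_j)/2$. For a free coordinate this is because the remainder of a maximum matching has no far pair in its support. For a tiled one it is because the walk has length at least $2$ with probability at least $1-q_j$. Hence
\begin{equation}\label{mass}
D(e,e')+D(e,\bar e')\ge\mm(\text{all far pairs})\ge a^2n/4.
\end{equation}
Exposing these matchings and applying Theorem \ref{kleit} gives $\pr(S\in A_s)\le Cn^{-1/2}$.

The admissible systems form a compact set on which $\Phi$ is continuous. It is enough to consider a sequence of instances with $\max\Phi>0$. In each instance choose a maximizer with as many tiled coordinates as possible, and call it the \textbf{extremal system}. Write $A=A_1$ and $P=\pr(S\in A)$.

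\begin{lemma}\label{reg}
If $\Lambda$ is large enough, the extremal system has $R\le\delta n/2$, $P\asymp n^{-1/2}$, and the following properties.
\begin{enumerate}
\item[(R1)] Fix $h$ coordinates at points of $V$, and change the laws of free coordinates by a total of $\Delta$ in $\ell_1$ norm, where $h+\Delta=o(n)$. Then the probability of $A$ becomes at most $P\big(1+O((1+h+\Delta)/n)\big)$.
\item[(R2)] $\pr(S\in A\mid X_j=x)\ge P(1-O(1/n))$ for every $j$ and every atom $x$ of $\mu_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\Phi>0$ we get $\Lambda R\le Cn$, so $R\le\delta n/2$ for large $\Lambda$. Regard fixed coordinates as free. The change in (R1) then raises the cost by at most $h+2\Delta$, so it preserves admissibility.

Let $\ell=1$. Then $P>F_1(\beta)\ge cn^{-1/2}$, and (R1) follows from maximality. For tiled $j$, (R2) follows from (R1), since the atoms have mass at least $c$. For free $j$, replace $\mu_j$ by $(\mu_j-\varepsilon\delta_x)/(1-\varepsilon)$ with $\varepsilon$ small. This raises the cost by $O(\varepsilon)$ and the probability by $\frac{\varepsilon}{1-\varepsilon}(P-\pr(S\in A\mid X_j=x))$. Maximality gives (R2).

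For $\ell>1$ we may assume that Proposition \ref{prop} has been proved for $\ell=1$, and take $\Lambda\ge2\ell\Lambda(a,1)$. Apply that case to each $A_s$. Together with $\Phi>0$ and \eqref{F}, this gives $R=O(1)$ and
$$\pr(S\in A_s)=F_1(\beta)+O(n^{-3/2}),\qquad \pr\Big(S\in\bigcup A_s\Big)=\ell F_1(\beta)+O(n^{-3/2}).$$
Applying it to the changed system gives (R1) for each $A_s$. This gives (R2) for tiled $j$. For free $j$ the previous perturbation gives (R2) for the union, and we subtract the upper bounds for $A_2,\ldots,A_\ell$.
\end{proof}

\section{Orienting the far pairs}

In this section we work in the extremal system. Call $e$ and $e'$ \textbf{aligned} if $D(e,e')=o(n)$. The next lemma uses the principle that a sum spread in two directions cannot have concentration of order $n^{-1/2}$. This principle goes back to Hal\'asz \cite{Hal} and is also used in \cite{JK}.

\begin{lemma}\label{align}
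Let $S'$ be the sum of the $X_j$ outside a bounded set $I$ of coordinates. Let $e,e'$ be far pairs, and let each of $z$, $z+e$, $z+e'$ be a sum of $|I|$ points of $V$. Suppose that the events
$$B=\{z+S'\in A\},\qquad B_e=\{z+e+S'\in A\},\qquad B_{e'}=\{z+e'+S'\in A\}$$
have probability $(1+o(1))P$.
\begin{enumerate}
\item[(a)] We have $\min(D(e,e'),D(e,\bar e'))=o(n)$.
\item[(b)] Let $\sigma^2=\Var f_e(S')$, and suppose that the $f_e(X_j)$, $j\notin I$, deviate from their means by $o(\sigma)$ uniformly. Then $\mm(\{d:|f_e(d)|\le\gamma\sigma/\sqrt n\})=o(n)$ for a constant $\gamma>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sep} there is $\theta$ with $f_e(S')>\theta$ on $B$ and $f_e(S')<\theta$ on $B_e$. The same holds for $e'$.

\emph{Step 1: removing large values.} This step is needed only for (a). We condition so that both functionals satisfy the hypothesis of (b). Let $\xi_j$ be $f_e(X_j)$ minus a median. Let $\tau\ge0$ be least such that $\sum_{j\notin I}\pr(|\xi_j|>\tau)\le n^{3/4}$. Define $\xi_j'$ and $\tau'$ from $e'$ in the same way. Say that $j$ \emph{jumps} if $|\xi_j|>\tau$ or $|\xi_j'|>\tau'$. A tiled coordinate that can jump is declared to jump always. The expected number of jumps is $O(n^{3/4})$.

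Condition on the set of jumping coordinates and on their values. Outside an event of probability $o(1/n)$ there are at most $n^{4/5}$ jumps, and the conditional law is a change of the kind in (R1). The conditional probabilities of $B,B_e,B_{e'}$ are then at most $(1+o(1))P$. By averaging, whp all three equal $(1+o(1))P$. In particular $\tau>0$, since otherwise $f_e(S')$ would be conditionally constant.

By minimality, $\sum\pr(|\xi_j|\ge\tau)\ge n^{3/4}$. An open interval of length $\tau$ misses $\xi_j$ with probability at least $\frac12\pr(|\xi_j|\ge\tau)$. So \eqref{KR} gives, unconditionally,
$$\pr\big(|f_e(S')-\theta|\le C\tau n^{5/16}\big)=O(n^{5/16-3/8})=o(1).$$
Now take a conditioning for which the three probabilities are $(1+o(1))P$ and the standard deviation of $f_e(S')$ is at most $\tau n^{1/16}$. Both sides of $\theta$ have probability at least $cn^{-1/2}$, so by Chebyshev's inequality $\theta$ is within $O(\tau n^{5/16})$ of the mean. The displayed event then has conditional probability at least $\frac12$. Such conditionings therefore have total probability $o(1)$. The same holds for $e'$.

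Fix a typical conditioning. Both functionals now satisfy the hypothesis of (b), and every $\mm(\Gamma)$ has changed by $o(n)$. By (R1), fixing $o(n)$ more coordinates leaves each of the three events with probability at most $(1+o(1))P$.

\emph{Step 2: $B$ is thin.} Let $G$ and $G'$ be $f_e(S')$ and $f_{e'}(S')$, normalized to mean $0$ and variance $1$. Fix $t\in\R$ and tilt the product law by $e^{tG}$. Each tilted factor dominates $1-o(1)$ times the original one. So, up to an error $o(P)$, the tilted law is an average of laws obtained by fixing $o(n)$ coordinates. It therefore gives $B$ probability at most $(1+o(1))P$, which means that
$$\E(e^{tG}\mid B)\le(1+o(1))\E e^{tG}=e^{t^2/2}+o(1).$$
Jensen's inequality, with small $t$ of both signs, gives $\E(G\mid B)=o(1)$. In the same way $\E(G\mid B_e)=o(1)$. A threshold separates the values of $G$ on $B$ from those on $B_e$, so this threshold is $o(1)$ and $\E(|G|\mid B)=o(1)$. Likewise $\E(|G'|\mid B)=o(1)$.

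\emph{Step 3: few far pairs are short in a thin direction.} Let $H=bG+b'G'$, where $b^2+b'^2=1$, and let $h$ be the corresponding linear functional on $E$. Suppose that $\Var H\ge\eta$ for a fixed $\eta>0$. We claim that
\begin{equation}\label{strip}
\mm(\{d:|h(d)|\le\gamma/\sqrt n\})=o(n)\quad\text{for some }\gamma=\gamma(\eta)>0.
\end{equation}

Suppose instead that, along a subsequence, these pairs carry matchings of total mass $r\ge\varepsilon n$ outside $I$. Expose them. With probability $1-o(1/n)$ there are between $r/2$ and $2r$ coins. Write $H=H_0+\sum\pm h(d_j)/2$, where $H_0$ is determined by the first stage. It is a centred sum of independent, uniformly small terms, with variance at least $\eta-\gamma^2\ge\eta/2$. So it is asymptotically normal.

Put $u=\gamma\sqrt{r/n}$. By Step 2, the event $B\cap\{|H|\le u\}$ has probability $(1+o(1))P$. Given the first stage, its probability is at most $Cr^{-1/2}$ by Theorem \ref{kleit}. If $|H_0|\ge2u$, split the coins into two halves. On our event, one half contributes at least $|H_0|/4$ in absolute value. Apply Chebyshev's inequality to that half and Theorem \ref{kleit} to the other. Altogether,
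$$(1+o(1))P\le Cr^{-1/2}\,\E\min(1,u^2/H_0^2)\le\big(C\gamma\eta^{-1/2}+o(1)\big)n^{-1/2}.$$
For small $\gamma$ this contradicts $P\ge cn^{-1/2}$. This proves \eqref{strip}, and taking $e'=e$ and $H=G$ proves (b).

\emph{Step 4: there is only one thin direction.} Let $g,g'$ be the functionals corresponding to $G,G'$. For any functional $h$ and any $t>0$, exposing a matching shows that
\begin{equation}\label{cheb}
\mm(\{d:|h(d)|\ge t\})\le4t^{-2}\Var h(S')+|I|.
\end{equation}
Suppose that $|\E GG'|\le1-\eta$ along a subsequence. Then \eqref{strip} applies to every direction $(b,b')$. By \eqref{mass} and \eqref{cheb}, the pairs $d$ for which $\sqrt n(g(d),g'(d))$ lies in a large fixed disc have $\mm\ge cn$. Finitely many of the strips in \eqref{strip} cover that disc, which is a contradiction.

So $|\E GG'|\to1$. Changing the sign of $g'$ if necessary, we have $\Var(G-G')=o(1)$. If $g(d)g'(d)\le0$, then $|g(d)|\le\gamma/\sqrt n$ or $|g(d)-g'(d)|\ge\gamma/\sqrt n$. Now (a) follows from \eqref{strip} and \eqref{cheb}.
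\end{proof}

\begin{lemma}\label{dich}
If $e$ and $e'$ are far pairs in the supports of $\mu_i$ and $\mu_j$, where possibly $i=j$, then $e$ is aligned with $e'$ or with $\bar e'$. Any two steps of one walk of a tiled coordinate are aligned.
\end{lemma}

\begin{proof}
Choose a coordinate $l\ne i,j$ with a matching of mass at least $c$. Let $x$ be an endpoint of $e$. By (R1) and (R2), $\pr(S\in A\mid X_i=x,X_l=y)=(1+o(1))P$ for all $y$ outside a set of $\mu_l$-measure $o(1)$. The same holds for the endpoints of $e'$. Some far pair $d$ in the support of $\mu_l$ avoids the four exceptional sets. Apply Lemma \ref{align}(a) to $e,d$ and to $e',d$, and use the triangle inequality for $D$.

Two steps of one walk have $D(e,e')\le2\delta n=a^2n/5$. By \eqref{mass}, $e$ is not aligned with $\bar e'$.
\end{proof}

\begin{lemma}\label{tiled}
For large $n$ every coordinate is tiled.
\end{lemma}

\begin{proof}
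Suppose that $i$ is free. By Lemma \ref{dich} we can orient the far pairs in the support of $\mu_i$ so that any two are aligned. Let $\Pi$ be the simplex of distributions on the directed walks. Put any $(\pi,\beta_i)\in\Pi\times I_i$ in coordinate $i$, with $q_i=\E_\pi\omega$. Each value of $D$ changes by at most $1$. So $Z=0$, even with the new walks included, and $R\le\delta n/2+1\le\delta n$. By Lemma \ref{GM}, one of these choices does not decrease $\Phi$.

The hyperplane $q_i=\beta_i$ cuts $\Pi\times I_i$ into at most two polytopes, and $\Phi$ is affine on each. So some vertex of one of them does not decrease $\Phi$. No weight $\omega$ lies in the interior of $I_i$, and hence every vertex describes a tiled coordinate. We have found a maximizer with more tiled coordinates, a contradiction.
\end{proof}

\begin{lemma}\label{positive}
The walks can be directed so that the following holds. For each step $e$ there is $s_e>0$ such that, on the steps of the other coordinates, $|f_e|\le Cs_e$ always and $f_e\ge\gamma s_e$ with $o(n)$ exceptions.
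\end{lemma}

\begin{proof}
All atoms now have mass at least $c$. By (R1), the probability of $A$ given the values of any three or fewer coordinates is therefore $P(1+O(1/n))$.

Let $e=(x,x')$ be a step of coordinate $i$. Let $o_j$ be the oscillation of $f_e$ on the support of $\mu_j$, and put $s=s_e=\frac1n\sum_{j\ne i}o_j$. By \eqref{sep}, $s>0$. Condition on $S\in A$ and on the values of at most two coordinates, one of which is $i$. The law of each remaining coordinate changes by $O(1/n)$, so
\begin{equation}\label{mean}
\text{the mean of $f_e$ on the sum of the remaining coordinates changes by $O(s)$.}
\end{equation}
Compare the conditions $(X_i,X_j)=(x,y)$ and $(X_i,X_j)=(x',y')$. By \eqref{sep} and \eqref{mean}, $f_e(y')\le f_e(y)+O(s)$. Thus $o_j=O(s)$ for all $j\neq i$.

Put $S'=S-X_i$. We have $\Var f_e(S')\asymp ns^2$, so Lemma \ref{align}(b) applies with $e'=e$. A coordinate with a step in $\Gamma$ contributes at least $c$ to $\mm(\Gamma)$. Hence $|f_e|\ge\gamma s$ on all but $o(n)$ steps.

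It remains to determine the signs. Fix one step $e$ as above. By Lemma \ref{dich} we can reverse walks so that all steps are aligned with $e$. It is enough to prove that $f_e(d)>0$ for all but $o(n)$ steps $d$. Suppose that $\varepsilon n$ steps have $f_e(d)\le0$, and fix $M$. By alignment, a random choice among them gives steps $d_1,\ldots,d_M$, in distinct coordinates other than $i$, with $f_{d_p}(d_q)\le0$ for all $p\ne q$. Then $\|d_p-d_q\|\ge f_{d_p}(d_p-d_q)\ge2$.

Let $B=\{x+S'\in A\}$, and let $\theta$ separate the values of $f_e(S')$ on $B$ from those on $\{x'+S'\in A\}$. By \eqref{mean}, $\E(|f_e(S')-\theta|\mid B)=O(s)$. Given $B$, the coordinate of $d_p$ is at the head of $d_p$ with probability at least $c$. So, for some $C_1$ independent of $M$, the event
$$B\cap\{|f_e(S')-\theta|\le C_1s\}\cap\{\text{the coordinate of $d_p$ is at the head of $d_p$}\}$$
has probability at least $cP/2$. Move that coordinate to the tail of $d_p$. The resulting event $B_p$ has probability at least $c'P$, and on it $x+S'+d_p\in A$.

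The $d_p$ are pairwise far, so the $B_p$ are disjoint. They all lie in $\{|f_e(S')-\theta|\le C_2s\}$, with $C_2$ independent of $M$. At least $cn$ of the $o_j$ exceed $s/2$, so by \eqref{KR} this event has probability $O(n^{-1/2})$. Thus $M=O(1)$, which is a contradiction for large $M$.
\end{proof}

\section{Completing the proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Condition on the walks chosen in the extremal system. The positions in the walks of length at least $2$ form a grid, whose edges are the steps. Suppose that there are at least $a^2n/4$ such walks. By Lemma \ref{positive}, the functions $g_e=f_e/s_e$ satisfy \eqref{G1}. By \eqref{sep}, the grid points at which $S\in A_s$ form a separated set. So Theorem \ref{lym} applies.

The expected number of such walks is at least $a^2n/2$. Let $Y_j$ be independent mixtures, with the length of $Y_j$ distributed as that of the $j$-th walk. Averaging over the walks gives
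\begin{equation}\label{red}
\pr(S\in A_1\cup\cdots\cup A_\ell)\le\pr\Big(\sum Y_j\in(-\ell,\ell]\Big)+e^{-cn}.
\end{equation}
The error term is unnecessary in two cases:
\begin{enumerate}
\item[(1)] at least $a^2n/4$ coordinates have no walk of length $1$;
\item[(2)] all walks have length at most $2$, so that Theorem \ref{kleit} applies.
\end{enumerate}

Put $\beta_j'=\max(q_j,\beta_j)$, and replace the $Y_j$ by $T_j(\beta_j')$ one at a time, in any order. We claim that no replacement decreases the probability of $(-\ell,\ell]$. If coordinate $j$ has no long walk, then $\QQ(Y_j)\le q_j\le\beta_j'$. We condition on the other lengths and use Theorem \ref{line}. If it has a long walk, that walk has probability $1$, or $1-k\beta_j>0$ for some integer $k$. This probability is at least $a$, so
$$\Var Y_j\ge a\,v(K)\ge v(m)+2\ge\Var T(\beta_j')+2,$$
and Lemma \ref{expand} applies. By \eqref{F}, for $\Lambda$ large enough,
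\begin{equation}\label{last}
\pr\Big(\sum Y_j\in(-\ell,\ell]\Big)\le F_\ell(\beta')\le F_\ell(\beta)+\Lambda n^{-3/2}R.
\end{equation}
Thus $\Phi\le e^{-cn}$ always, and $\Phi\le0$ in cases (1) and (2).

Now assume (i) or (ii), and suppose that neither (1) nor (2) holds. We show that the first inequality in \eqref{last} has slack at least $cn^{-3/2}$. This absorbs the error in \eqref{red}.

Call $j$ \emph{wasteful} if $Y_j$ and $T(\beta_j')$ have different laws. Then $\Var Y_j\ge\Var T(\beta_j')+c$. This was shown above if there is a long walk. Otherwise it holds because the points $(1/k,v(k))$ lie on a strictly convex decreasing curve, and only finitely many pairs of laws can occur.

Consider the coordinates with $\beta_j\le\frac12$ under (i), or with $\beta_j\le1-a$ under (ii). There are at least $an$ of them. At most $\delta n/a=an/10$ consist of a single walk of length $1$, since each of these costs at least $a$. As (1) fails, at least $an/2$ of them mix a walk of length $1$ with a longer walk. Under (i), all of these are wasteful. Under (ii), each is wasteful or mixes the lengths $1$ and $2$. Under (ii) there is also at least one wasteful coordinate, because (2) fails. Passing to a subsequence, we are in one of two situations.
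\begin{itemize}
\item The number of wasteful coordinates tends to infinity. First replace a bounded number of them, enough to lower the variance by at least $2$.
\item There is a wasteful coordinate, and at least $cn$ other coordinates mix the lengths $1$ and $2$. First replace the wasteful one. Before and after this, the sum has each parity with probability $\frac12+o(1)$.
\end{itemize}
In both situations Lemma \ref{expand} gives a gain of at least $cn^{-3/2}$, and the later replacements lose nothing. Hence $\Phi\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\varepsilon<\delta$. By the Appendix, we may pass to finitely supported laws $\mu_j$ with $\QQ(\mu_j)\le\alpha_j+\varepsilon$ and to new small sets, lowering the left side of \eqref{goal} by at most $(n+1)\varepsilon$. Make all coordinates free and take $\beta_j=\alpha_j$. This system has $R\le n\varepsilon$. Apply Proposition \ref{prop} and let $\varepsilon\to0$.
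\end{proof}

Corollary \ref{cor} is the case $\ell=1$ and $a=\min(\alpha,1-\alpha)$.

\section{The counterexample and an open problem}

\begin{proof}[Proof of Theorem \ref{counter}]
Take the cyclic Latin square of order $k$ and delete all but one cell of a transversal:
$$\mathcal T=\{(x,y,z)\in\mathbb Z_k^3:x+y+z=0\}\setminus\{(x,x,-2x):x\ne0\}.$$
Then $|\mathcal T|=k^2-k+1$. In each of the three positions, only the value $0$ keeps all its $k$ triples. Let $u_x,v_y,w_z$, for $x,y,z\in\mathbb Z_k$, be a basis of $\R^{3k}$. Put
$$A=\{u_x+v_y+w_z:(x,y,z)\in\mathcal T\},\qquad \mathcal K=\operatorname{conv}(A)-\operatorname{conv}(A).$$

We claim that $u_x-u_{x'}\notin\mathcal K$ for $x\ne x'$. Otherwise there are two probability measures on $\mathcal T$ whose second and third marginals agree, and whose first marginals differ by $\delta_x-\delta_{x'}$. The first marginals must then be $\delta_x$ and $\delta_{x'}$. If $p$ is the common second marginal, equality of the third marginals says that $p(-x-z)=p(-x'-z)$ for all $z$. Since $k$ is prime, $p$ is uniform. So both $x$ and $x'$ keep all their triples, which is impossible. The same argument applies to $v_y-v_{y'}$ and $w_z-w_{z'}$.

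The set $\mathcal K$ is compact, convex and symmetric. A sufficiently small closed Euclidean neighbourhood of it still misses all these differences. Take that neighbourhood as the ball of radius $2$ of a norm. Each of $\{u_x\}$, $\{v_y\}$, $\{w_z\}$ then consists of pairwise far points. The set $A$ has diameter less than $2$, so it lies in a small set. If $X_1,X_2,X_3$ are uniform on the three sets, then $\pr(X_1+X_2+X_3\in A)=(k^2-k+1)/k^3$.

The middle level of $\{0,\ldots,k-1\}^3$ has $(3k^2+1)/4$ points. This is smaller than $k^2-k+1$ by $(k-1)(k-3)/4$.
\end{proof}

The example uses only three summands, however large $k$ is. This suggests that the threshold in Theorem \ref{main} need not grow as the concentrations decrease.

\begin{conjecture}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and $\alpha\le\frac12$, independent random vectors with $\QQ(X_i)\le\alpha$ in any separable normed space satisfy $\QQ(S_n)\le F_1(\alpha,\ldots,\alpha)$.
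\end{conjecture}

\section{Appendix}

We justify the passage to finite supports. As in \cite{JK}, a slight dilation compensates for rounding.

Fix $\varepsilon>0$. For $\rho>0$ let $A_s^\rho$ be the set of points at distance greater than $\rho$ from $E\setminus A_s$. These sets are open and increase to $A_s$ as $\rho\to0$. When nonempty, they have diameter at most $2-2\rho$. Choose $\rho\in(0,1)$ with
$$\pr\Big(S_n\in\bigcup A_s^{2\rho}\Big)\ge\pr\Big(S_n\in\bigcup A_s\Big)-\varepsilon.$$
Choose $\zeta\in(0,\frac12)$ with $n\zeta\le\rho$ and $(1+2\zeta)(2-2\rho)\le2$. By separability there is a finitely valued measurable function $X_j'$ of $X_j$ with $\pr(\|X_j'-X_j\|\ge\zeta)\le\varepsilon$. Put $X_j''=(1+2\zeta)X_j'$.

The sets $(1+2\zeta)A_s^\rho$ are small, and $\sum X_j''$ lies in their union with probability at least $\pr(S_n\in\bigcup A_s)-(n+1)\varepsilon$. If $B$ is small, the open $\zeta$-neighbourhood of $(1+2\zeta)^{-1}B$ has diameter at most $\frac2{1+2\zeta}+2\zeta\le2$. Hence $\QQ(X_j'')\le\QQ(X_j)+\varepsilon$, as required.

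\end{document}
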